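\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\Oc}{\Omega^\complement}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N_h}
\newcommand{\T}{\mathcal T}
\newcommand{\vr}{\varrho}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp real-variable characterizations of Orlicz--Hardy spaces on open subsets of $\mathbb R^n$}
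\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be any proper open subset of $\rn$, let $L$ be any complex divergence form elliptic operator on $\Om$ with the Dirichlet boundary condition, and let $\Phi$ be an Orlicz function of upper type $1$ and lower index $i(\Phi)>n/(n+1)$. We prove that the maximal and area functions of $\{e^{-tL}\}_{t\ge0}$ characterize, in modular form, the intrinsic Orlicz--Hardy space of $\Om$ if and only if $i(\Phi)>n/(n+\mu_L)$, where $\mu_L$ is the critical H\"older exponent of the adjoint semigroup. We also decide when this space is the restriction space $H_{\Phi,\,r}(\Om)$. For real coefficients, the characterization of $H^p_r(\Om)$ holds for some $p\in(n/(n+1),1)$ exactly when the complement of $\Om$ is uniformly fat. Finally, the threshold $n/(n+1)$ cannot be reached on Lipschitz domains, but it can be crossed on fractal ones: for boundaries of dimension $d$ the optimal threshold is $n/(d+2)$.
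\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}: 42B30, 42B25, 42B35, 35J25.\\
{\it Keywords}: Orlicz--Hardy space, divergence form elliptic operator, Dirichlet boundary condition, maximal function, Lusin area function, capacity density, snowflake.}

\section{Introduction}\label{s1}

The real-variable theory of $H^p(\rn)$ goes back to Fefferman and Stein \cite{fs72}, and its Orlicz version to Janson \cite{ja} and Viviani \cite{vi}. On an open set $\Om$, two Hardy spaces are related to the Dirichlet problem: the intrinsic space $H^p(\Om)$ of Miyachi \cite{mi}, and the space $H^p_r(\Om)$ of restrictions studied by Chang, Krantz and Stein \cite{cks}. Shaabani \cite{sh} determined when they agree.

For strongly Lipschitz domains, Auscher and Russ \cite{ar} described $H^1_r(\Om)$ through the semigroups of a Dirichlet operator $L=-\dv(A\nabla)$. Yang and Yang \cite[Theorem 1.1]{yy} obtained heat maximal and area function characterizations of the Orlicz--Hardy space $H_{\Phi,\,r}(\Om)$. They assumed that $\Om$ is strongly Lipschitz with unbounded complement, that the heat kernel has Gaussian bounds and is $\mu$-H\"older continuous in both variables, and that $\Phi$ has strict lower type greater than $n/(n+\mu)$. On bounded domains their area function norms carry an extra term, which they removed when $n\ge3$ and the kernel bounds hold for all times.

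Later work weakened these hypotheses. Self-adjoint operators were treated by Bui, Duong and Ly \cite{bdl} and, in the Musielak--Orlicz setting, by Yang and Yang \cite{yy18}. For real coefficients on bounded NTA domains, Yang and Yang \cite{yy22} identified $H^p_r(\Om)$ and $H^p(\Om)$ with the space defined by the area function when $p>n/(n+\delta_0)$, where $\delta_0$ is a H\"older exponent of the kernel. For $p=1$, Bechtel and B\"ohnlein \cite{bb} allowed mixed boundary conditions and interior thick open sets satisfying porosity and fatness conditions, under Gaussian and H\"older kernel bounds. They observed that some fatness is unavoidable. On $\rn$ itself, Auscher and Egert \cite{ae} linked the range of such identifications to kernel estimates.

These results on domains give sufficient conditions. Here we give conditions that are necessary and sufficient, with no standing hypothesis on $\Om$ or on the kernel. To state them we need some notions.

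Throughout, $n\ge2$ and $\emptyset\ne\Om\subsetneq\rn$ is open. Distances in $\rn$ are taken in the supremum norm, so the open ball $B(x,r)$ is a cube. Put $\delta(x):=\dist(x,\Oc)$. Let $A$ be a bounded measurable complex matrix on $\Om$ with $\Re(A\xi\cdot\bar\xi)\ge c|\xi|^2$ for some $c>0$. Let $L:=-\dv(A\nabla)$ be the maximal accretive operator on $L^2(\Om)$ with form domain $W^{1,2}_0(\Om)$. Functions on $\Om$ are extended by zero, and $e^{-tL}$ acts on a function on $\rn$ through its restriction to $\Om$.

An \emph{Orlicz function} is here a continuous, strictly increasing $\Phi$ on $[0,\infty)$, with $\Phi(0)=0$, of upper type $1$ and of some positive lower type. Lower (upper) type $p$ means that $\Phi(s\la)\le Cs^p\Phi(\la)$ for all $\la>0$ and $s\le1$ ($s\ge1$). Let $i(\Phi)$ be the supremum of the lower types and $I(\Phi)$ the infimum of the upper types. Set
$$m:=\lfloor n(1/i(\Phi)-1)\rfloor,\qquad \vr(g):=\int_{\rn}\Phi(|g|)\,dx,\qquad \vr_\Om(g):=\int_\Om\Phi(|g|)\,dx.$$
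Thus $m=0$ if and only if $i(\Phi)>n/(n+1)$.

\begin{definition}\label{d1.1}
Let $\T(x,r)$ be the set of $\phi\in C_c^\infty(B(x,r))$ with $|\partial^\beta\phi|\le r^{-n-|\beta|}$ for $|\beta|\le m+1$. For $F\in\mathcal S'(\rn)$ and $f\in\mathcal D'(\Om)$, let
$$\G F(x):=\sup_{r>0}\,\sup_{\phi\in\T(x,r)}|\langle F,\phi\rangle|,\qquad
\G_\Om f(x):=\sup_{0<r\le\delta(x)/2}\,\sup_{\phi\in\T(x,r)}|\langle f,\phi\rangle|\quad(x\in\Om),$$
and $\vr_r(f):=\inf\{\vr(\G F):\ F\in\mathcal S'(\rn),\ F|_\Om=f\}$.
\end{definition}

\begin{definition}\label{d1.2}
For $f\in L^2(\Om)$ and $x\in\rn$, write $u_t:=e^{-t^2L}f$ and let
\begin{gather*}
\N f(x):=\sup_{t>0}\Big\{\frac1{t^n}\int_{B(x,t)}|u_t|^2\,dy\Big\}^{1/2},\qquad \N^*f(x):=\sup_{|y-x|<t}|u_t(y)|,\\
S_hf(x):=\Big\{\int_0^\infty\!\!\int_{B(x,t)}|t^2Lu_t|^2\frac{dy\,dt}{t^{n+1}}\Big\}^{1/2},\qquad
\widetilde S_hf(x):=\Big\{\int_0^\infty\!\!\int_{B(x,t)}|t\nabla u_t|^2\frac{dy\,dt}{t^{n+1}}\Big\}^{1/2}.
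\end{gather*}
The letter $T$ denotes any one of $\N$, $S_h$ and $\widetilde S_h$.
\end{definition}

The averaged function $\N$, modelled on that of Hofmann and Mayboroda \cite{hm}, replaces $\N^*$ when no pointwise kernel bound is available.

Each of the modulars $\vr_r(f)$, $\vr_\Om(\G_\Om f)$ and $\vr_\Om(Tf)$ defines a Luxemburg quasi-norm. Completing the set of $f\in L^2(\Om)$ on which it is finite gives, respectively, the spaces $H_{\Phi,\,r}(\Om)$, $H_\Phi(\Om)$ and $H_{\Phi,\,T}(\Om)$. By the atomic decomposition in \cite{vi}, $\G$ defines the usual space $H_\Phi(\rn)$, in which $L^2$ functions are dense. Hence $H_{\Phi,\,r}(\Om)$ is the restriction space of \cite{yy}. For $\Phi(t):=t^p$ we write $H^p_r(\Om)$, $H^p(\Om)$ and $H^p_T(\Om)$; the second is Miyachi's space.

An inequality between modulars is always meant for all $f\in L^2(\Om)$, with a constant independent of $f$ and with infinite values allowed. Equivalent modulars give equal spaces with equivalent quasi-norms. For $\Phi(t):=t^p$, equality of two spaces means exactly this equivalence.

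\begin{definition}\label{d1.3}
Let $\mu\in(0,1]$. We say that $(H_\mu)$ holds if, for all $t>0$ and $g\in L^2(\Om)$, the function $v:=e^{-t^2L^*}g$ has a continuous representative on $\rn$ which vanishes on $\Oc$ and satisfies
$$|v(x)-v(y)|\le C|x-y|^\mu t^{-\mu-n/2}\|g\|_2\qquad(x,y\in\rn).$$
Let $\mu_L$ be the supremum of such $\mu$, and $\mu_L:=0$ if there is none.
\end{definition}

We call $\Oc$ \emph{thick} if $|B(y,r)\cap\Oc|\ge cr^n$ for all $y\in\Oc$ and $r>0$. We call it \emph{uniformly fat} if, for the same $y$ and $r$, the variational $2$-capacity of $\overline{B(y,r)}\cap\Oc$ relative to $B(y,2r)$ is at least $cr^{n-2}$. Thick sets are uniformly fat, by Poincar\'e's inequality. Our main result is the following.

\begin{theorem}\label{t1.1}
Let $\Om$ and $L$ be as above, and let $i(\Phi)>n/(n+1)$.
\begin{enumerate}
\item[\rm(i)] One always has $\vr_\Om(\G_\Om f)\ls\vr_\Om(Tf)$. The reverse inequality holds if and only if
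\begin{equation}\label{main}
i(\Phi)>\frac n{n+\mu_L}.
\end{equation}
If the kernel of $e^{-tL}$ is bounded by $Ct^{-n/2}e^{-c|x-y|^2/t}$ for all $t>0$, the same statements hold with $\N^*$ in place of $T$.
\item[\rm(ii)] One always has $\vr_\Om(\G_\Om f)\le\vr_r(f)$. The reverse inequality, with a constant, holds if and only if $I(\Phi)<1$ or $\Oc$ is thick.
\end{enumerate}
Under the conditions in {\rm(i)} and {\rm(ii)}, the spaces $H_{\Phi,\,r}(\Om)$, $H_\Phi(\Om)$, $H_{\Phi,\,\N}(\Om)$, $H_{\Phi,\,S_h}(\Om)$ and $H_{\Phi,\,\widetilde S_h}(\Om)$ coincide with equivalent quasi-norms.
\end{theorem}

The endpoint in \eqref{main} therefore always fails, even when $(H_{\mu_L})$ holds. For $\Phi(t):=t^p$, part (ii) is due to Shaabani \cite{sh}.

\begin{corollary}\label{c1.1}
For $p\in(\frac n{n+1},1)$, $H^p_r(\Om)=H^p_T(\Om)$ if and only if $p>n/(n+\mu_L)$. Moreover, the following are equivalent:
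\begin{enumerate}
\item[\rm(a)] $H^1(\Om)=H^1_T(\Om)$;
\item[\rm(b)] $H^p_r(\Om)=H^p_T(\Om)$ for some $p\in(\frac n{n+1},1)$;
\item[\rm(c)] $\mu_L>0$.
\end{enumerate}
They imply that $\Oc$ is uniformly fat. If $A$ is real, they are equivalent to it.
\end{corollary}

One might expect the characterization to fail whenever $i(\Phi)\le n/(n+1)$. This is true on Lipschitz domains but false in general. For $d\in[n-1,n]$, say that $\Om$ has a \emph{boundary piece of dimension at most $d$} if there are $z\in\partial\Om$ and $r_0>0$ such that, with $\Sigma:=\partial\Om\cap B(z,r_0)$ and for all $r\in(0,r_0)$,
\begin{itemize}
\item $|B(y,r)\cap\Oc|\ge cr^n$ for every $y\in\Sigma$;
\item $\Sigma$ is covered by at most $Cr^{-d}$ balls of radius $r$ centered on $\Sigma$.
\end{itemize}
The second condition is automatic for $d=n$.

\begin{theorem}\label{t1.2}
\begin{enumerate}
\item[\rm(i)] Let $\Om$ have a boundary piece of dimension at most $d$. For any $L$ and $\Phi$, the inequality $\vr_\Om(Tf)\ls\vr_r(f)$ forces $i(\Phi)>n/(d+2)$.
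\item[\rm(ii)] For each $d\in[n-1,n)$ there are such a domain $\Om$ and a real symmetric $A$ for which $\vr_r(f)\sim\vr_\Om(\G_\Om f)\sim\vr_\Om(Tf)$ whenever $i(\Phi)>n/(d+2)$.
\end{enumerate}
\end{theorem}

For the domains of \cite{yy} we thus have a complete answer, with no restriction on the index.

\begin{corollary}\label{c1.2}
Suppose that $\Oc$ is thick and that, near some boundary point, $\Om$ is the region above a Lipschitz graph. For any $L$ and any Orlicz function $\Phi$, $\vr_r(f)\sim\vr_\Om(Tf)$ if and only if \eqref{main} holds.
\end{corollary}

\begin{remark}
(i) These results contain \cite[Theorem 1.1]{yy}. The extra term used there for bounded domains is always redundant; see Remark \ref{r4.1}.

(ii) For general $\Phi$, the necessity statements concern modular inequalities, not only quasi-norms. Two questions are not settled here. We have no criterion for a given rough pair $(\Om,L)$ in the range $n/(d+2)<i(\Phi)\le n/(n+1)$. Nor do we classify the cases in which $H^1_r(\Om)=H^1_T(\Om)\neq H^1(\Om)$, such as the Laplacian on the punctured plane.
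\end{remark}

The proof of Theorem \ref{t1.1}(i) follows the chain
$$\vr_\Om(\G_\Om f)\ls\vr(\N f)\ls\vr_\Om(Tf)\ls\vr_\Om(\G_\Om f).$$
The first inequality comes from a pointwise bound, which replaces the good-$\la$ argument and the reflection of atoms in \cite{yy}. The second uses that solutions are very small where $\Om$ has low density, so no doubling property is needed. Only the third uses \eqref{main}. For necessity, we show that a uniform Hardy space bound on atoms improves itself to a strictly better power decay of the semigroup. This step is in the spirit of the Datko--Pazy theorem \cite[Section 4.4]{pa}.

Section \ref{s2} collects facts about $L$, Orlicz functions and atoms. Theorem \ref{t1.1} is proved in Section \ref{s3}, Corollary \ref{c1.1} in Section \ref{s4}, and Theorem \ref{t1.2} and Corollary \ref{c1.2} in Section \ref{s5}.

As for notation, $C$ and $c$ are positive constants that may change, $X\ls Y$ means $X\le CY$, and $X\sim Y$ means $X\ls Y\ls X$. We write $\chi_E$ for the indicator of $E$, $M$ for the Hardy--Littlewood maximal operator, $\ell(Q)$ for the side length of a cube, and $\|\cdot\|_p$ for the norm of $L^p(\rn)$. For a ball $B$, let $U_0(B):=B$ and $U_j(B):=2^jB\setminus2^{j-1}B$ for $j\ge1$.

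\section{Preliminaries}\label{s2}

\subsection{The elliptic operator $L$}

Let $D_t$ be $t\nabla e^{-t^2L}$ or $(t^2L)^ke^{-t^2L}$ with $k\ge0$. The Gaffney estimates
\begin{equation}\label{gaf}
\|D_t(f\chi_E)\|_{L^2(F)}\ls e^{-c\dist(E,F)^2/t^2}\|f\|_{L^2(E)}
\end{equation}
hold on every open set. Their proof, as in \cite[Chapter 2]{au}, only uses that $W_0^{1,2}(\Om)$ is stable under multiplication by bounded Lipschitz functions. Since $L$ is injective and maximal accretive, McIntosh's theorem \cite{mc} and ellipticity give $\int_0^\infty\|D_tf\|_2^2\,\frac{dt}t\ls\|f\|_2^2$ unless $D_t=e^{-t^2L}$. The same estimates hold for $L^*$. Moreover, for $K\ge1$,
\begin{equation}\label{cal}
f=c_K\int_0^\infty(t^2L)^Ke^{-t^2L}(t^2Lu_t)\,\frac{dt}t\quad\text{in }L^2(\Om).
\end{equation}

By \eqref{gaf}, $\N f\ls[M(|f|^2)]^{1/2}$. Hence each $T$ is of weak type $(2,2)$, and
\begin{equation}\label{kol}
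\int_ETf\,dx\ls|E|^{1/2}\|f\|_2.
\end{equation}
This is also true of $M$, of $\G\ls M$ and, under the Gaussian upper bound, of $\N^*\ls M$. If $f=\sum_jf_j$ in $L^2$, then $Tf\le\sum_jTf_j$, and likewise for these three operators. Finally, for $\phi\in W^{1,2}_0(\Om)$,
\begin{equation}\label{id}
\langle f,\phi\rangle=\langle u_t,\phi\rangle+2\int_0^t\langle A\,s\nabla u_s,\nabla\phi\rangle\,ds.
\end{equation}

\begin{lemma}\label{loc}
Let $a\in L^2(\rn)$ vanish off $B(x_0,r)$, let $\gamma>0$, and suppose that $\|e^{-t^2L}a\|_2\le Kt^{-\gamma}$ for all $t>0$. Then $\|D_ta\|_2\ls Kt^{-\gamma}$ and, for $R\ge2r$,
$$\|D_ta\|_{L^2(B(x_0,R)^\complement)}\ls Kt^{-\gamma}e^{-cR^2/t^2}.$$
\end{lemma}

\begin{proof}
The operator $D_t$ is a constant multiple of $D_{\sqrt3t/2}e^{-t^2L/4}$. This gives the first bound, and the second one when $R\le t$. For $R>t$, put $t_j:=2^{-j}t$ and $R_j:=(1+2^{-j/2})R/2$. Let $X_j$ be the $L^2(B(x_0,R_j)^\complement)$ norm of $e^{-t_j^2L}a$ if $j\ge1$, and of $D_ta$ if $j=0$. Split $e^{-t_{j+1}^2L}a$ along $B(x_0,R_{j+1})$. By contractivity and \eqref{gaf},
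$$X_j\le X_{j+1}+CK2^{j\gamma}t^{-\gamma}e^{-c2^jR^2/t^2}\qquad(j\ge1),$$
and the same holds for $j=0$ with $CX_1$ in place of $X_1$. Since $R_j>r$, we have $X_j\to0$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Orlicz functions}

As $\Phi$ has upper type $1$, it is equivalent to its least concave majorant. We therefore assume that $\Phi$ is concave, and hence subadditive. If $0<q<i(\Phi)$, then $\Phi(t^{1/q})$ has lower type greater than $1$ and finite upper type. So the Fefferman--Stein inequality \cite{fs71} and Marcinkiewicz interpolation give
\begin{equation}\label{fs}
\vr\Big(\Big\{\sum_j[M(|g_j|^q)]^{2/q}\Big\}^{1/2}\Big)\ls\vr\Big(\Big\{\sum_j|g_j|^2\Big\}^{1/2}\Big).
\end{equation}

\begin{lemma}\label{jen}
Let $\sigma>0$, $i(\Phi)>n/(n+\sigma)$ and $\int_{U_j(B)}|g|\ls2^{-j\sigma}|B|$ for all $j\ge0$. Then $\vr(\la g)\ls|B|\Phi(\la)$ for all $\la>0$.
\end{lemma}

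\begin{proof}
By Jensen's inequality, $\vr(\la g)\ls\sum_j2^{jn}|B|\Phi(2^{-j(n+\sigma)}\la)$. Now use a lower type greater than $n/(n+\sigma)$.
\end{proof}

\begin{lemma}\label{ind}
\begin{enumerate}
\item[\rm(i)] Let $p:=i(\Phi)$. For each $\ep\in(0,1)$ there is $\la>0$ such that $\Phi(s\la)\ge\frac12s^p\Phi(\la)$ for all $s\in[\ep,1]$.
\item[\rm(ii)] Let $I(\Phi)=1$. For each $\Lambda>1$ there is $\la>0$ such that $\Phi(s\la)\ge\frac12\min\{s,\Lambda\}\Phi(\la)$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails, and define $\kappa>0$ by $\ep^\kappa=1/2$. Starting from any $\la_0$, we find $\la_{j+1}\in[\ep\la_j,\la_j]$ with
$$\Phi(\la_{j+1})<\tfrac12(\la_{j+1}/\la_j)^p\Phi(\la_j)\le(\la_{j+1}/\la_j)^{p+\kappa}\Phi(\la_j).$$
Then $\la_j\to0$, and monotonicity gives $\Phi(s\la_0)\le(s/\ep)^{p+\kappa}\Phi(\la_0)$ for $s\le1$. This contradicts the definition of $p$.

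For (ii), some $\la$ satisfies $\Phi(\Lambda\la)\ge\frac12\Lambda\Phi(\la)$, since otherwise $\Phi$ has upper type $1-\log2/\log\Lambda$. The claim follows by concavity and monotonicity.
\end{proof}

\subsection{Atoms}

\begin{definition}
An \emph{$m$-atom} on $B:=B(x_0,r)$ is a function $a\in L^2(\rn)$ vanishing off $B$, with $\|a\|_2\le r^{n/2}$, such that either all its moments of order at most $m$ vanish (a \emph{cancellative atom}) or $\delta(x_0)\le r$ (a \emph{boundary atom}).
\end{definition}

For a cancellative atom, Taylor's formula gives $\G a(x)\ls(r/|x-x_0|)^{n+m+1}$ off $2B$. For a boundary atom, $\G_\Om a$ vanishes off $3B$. Since $i(\Phi)>n/(n+m+1)$, \eqref{kol} and Lemma \ref{jen} show that, for all $\la>0$,
\begin{equation}\label{at}
\vr(\la\G a)\ls|B|\Phi(\la)\ \text{ if $a$ is cancellative},\qquad \vr_\Om(\la\G_\Om a)\ls|B|\Phi(\la)\ \text{ in both cases}.
\end{equation}

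We shall study the estimate
\begin{equation}\label{dec}
\|e^{-t^2L}a\|_2\le Cr^{n+\mu}t^{-\mu-n/2}\qquad(t>0).
\end{equation}
It is trivial for $t\ls r$, so it persists when $\mu\geq0$ is decreased. Let $v:=e^{-t^2L^*}g$ with $\|g\|_2=1$. By duality, \eqref{dec} for all $0$-atoms says that $r^{-n/2}\|v-v_B\|_{L^2(B)}\ls r^\mu t^{-\mu-n/2}$ for every ball, where $v_B$ is the mean, and that the same holds without $v_B$ when $\delta(x_0)\le r$. Campanato's theorem then shows that, for $\mu\in(0,1]$,
\begin{equation}\label{dual}
(H_\mu)\text{ holds if and only if \eqref{dec} holds for all $0$-atoms.}
\end{equation}

We need two classical decompositions. The first is the Calder\'on--Zygmund construction of atoms; see \cite[Chapter III, \S2]{st} and \cite[Section 5]{ky}. The second is the tent space decomposition of \cite{cms}; for the Orlicz form see \cite[Section 3]{jy}.

\begin{lemma}\label{cz}
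Let $g\in L^2(\rn)$, $\vr(\G g)<\infty$ and $O_k:=\{\G g>2^k\}$. Then $g=\sum_{k\in\mathbb Z}\sum_ib_{k,i}$ almost everywhere and in $L^2$. Here $b_{k,i}$ has vanishing moments up to order $m$ and vanishes off $B_{k,i}\cap O_k$ for some ball $B_{k,i}$, while $\sum_i|b_{k,i}|\ls2^k$ and $\sum_i|B_{k,i}|\ls|O_k|$. In particular, $\sum_{k,i}|B_{k,i}|\Phi(2^k)\ls\vr(\G g)$.
\end{lemma}

\begin{lemma}\label{tent}
Let $F\in\mathcal H:=L^2(\rn\times(0,\infty),\frac{dy\,dt}t)$ and $\mathcal AF(x):=\{\int_0^\infty\int_{B(x,t)}|F|^2\frac{dy\,dt}{t^{n+1}}\}^{1/2}$. If $\vr(\mathcal AF)<\infty$, then $F=\sum_j\la_jF_j$ in $\mathcal H$, where $F_j$ vanishes off $B_j\times(0,r_j)$ for a ball $B_j$ of radius $r_j$, $\|F_j\|_{\mathcal H}\le r_j^{n/2}$, $\la_j>0$, and $\sum_j|B_j|\Phi(\la_j)\ls\vr(\mathcal AF)$.
\end{lemma}

\section{Proof of Theorem \ref{t1.1}}\label{s3}

Unless stated otherwise, $\Phi$ is any Orlicz function in this section. We begin with an Orlicz version of Miyachi's decomposition \cite{mi}, following his method.

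\begin{proposition}\label{p1}
Let $f\in L^2(\Om)$ and $\vr_\Om(\G_\Om f)<\infty$. Then $f=\sum_j\la_ja_j$ in $L^2(\rn)$, with $m$-atoms $a_j$ on balls $B_j$, $\la_j>0$ and $\sum_j|B_j|\Phi(\la_j)\ls\vr_\Om(\G_\Om f)$.
\end{proposition}

\begin{proof}
Take dyadic Whitney cubes $Q$ of $\Om$ such that $20\ell(Q)\le\delta\ls\ell(Q)$ on $4Q$ and the cubes $4Q$ have bounded overlap. Let $\{\psi_Q\}$ be the usual smooth partition of unity, with $\psi_Q$ supported in $2Q$. Write $\ell:=\ell(Q)$ and $\la_Q:=\inf_Q\G_\Om f$.

If $|\partial^\beta\phi|\le\ell^{-n-|\beta|}$ on $2Q$ for $|\beta|\le m+1$, then $\phi\psi_Q\in C\T(x,4\ell)$ for every $x\in Q$. Hence
\begin{equation}\label{wh}
|\langle f,\phi\psi_Q\rangle|\ls\la_Q.
\end{equation}
Let $P_Q$ be the polynomial of degree at most $m$ for which $g_Q:=f\psi_Q-P_Q\chi_Q$ has vanishing moments up to order $m$. By \eqref{wh}, $|P_Q|\ls\la_Q$ on $Q$. Also $\|g_Q\|_2\ls\|f\|_{L^2(2Q)}$.

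If $x\in4Q$ and $\phi\in\T(x,r)$, then $\phi\psi_Q\in C\T(x,\min\{r,4\ell\})$. So $\G g_Q\ls\G_\Om f+\la_Q$ on $4Q$. If $x\notin4Q$, only $r\ge|x-x_Q|/2$ contributes, where $x_Q$ is the center of $Q$. Subtracting from $\phi$ its Taylor polynomial of degree $m$ at $x_Q$ and using \eqref{wh}, we get $\G g_Q(x)\ls\la_Q(\ell/|x-x_Q|)^{n+m+1}$. Thus $\vr(\G g_Q)\ls\int_{4Q}\Phi(\G_\Om f)$.

It follows that $g:=\sum_Qg_Q\in L^2(\rn)$ and $\vr(\G g)\ls\vr_\Om(\G_\Om f)$. Now $f=g+\sum_QP_Q\chi_Q$. We apply Lemma \ref{cz} to $g$. Each $P_Q\chi_Q$ is $C\la_Q$ times a boundary atom on $B(x_Q,\delta(x_Q))$, and $\sum_Q|Q|\Phi(\la_Q)\le\vr_\Om(\G_\Om f)$. This gives the decomposition.
\end{proof}

\begin{proposition}\label{p2}
If $\Oc$ is thick, or if $m=0$ and $I(\Phi)<1$, then $\vr_r(f)\ls\vr_\Om(\G_\Om f)$. Conversely, if $m=0$, $I(\Phi)=1$ and this inequality holds, then $\Oc$ is thick.
\end{proposition}

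For its proof we extend boundary atoms. The use of point masses, and of BMO functions for the converse, is as in \cite{sh}.

\begin{lemma}\label{ext}
Let $a$ be a boundary atom on $B:=B(x_0,r)$, and let $y\in\Oc$ with $|y-x_0|\le r$. Suppose that $|B(y,r)\cap\Oc|\ge cr^n$, or that $m=0$ and $I(\Phi)<1$. Then there is $F\in\mathcal S'(\rn)$ with $F=a$ on $\Om$ and $\vr(\la\G F)\ls|B|\Phi(\la)$ for all $\la>0$.
\end{lemma}

\begin{proof}
In the first case let $E:=B(y,r)\cap\Oc$. Choose the polynomial $P$ of degree at most $m$ for which $F:=a-P\chi_E$ has vanishing moments up to order $m$. Since $|E|\sim|2B|$, the norms of $L^2(E)$ and $L^2(2B)$ are uniformly equivalent on such polynomials. So $\|P\|_{L^2(E)}^2=\int a\bar P\ls\|a\|_2\|P\|_{L^2(E)}$. Thus $F$ is a bounded multiple of a cancellative atom, and \eqref{at} applies.

In the second case let $F:=a-(\int a)\nu_y$, where $\nu_y$ is the unit mass at $y$. Then $\G F(x)\ls(r/|x-x_0|)^{n+1}$ off $4B$, and $\G F(x)\ls Ma(x)+(r/|x-y|)^n$ on $4B$. The last term is handled by an upper type less than $1$, and the others by Lemma \ref{jen}.
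\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Decompose $f$ by Proposition \ref{p1}. Let $F_j:=a_j$ for cancellative atoms, and take $F_j$ from Lemma \ref{ext} otherwise. Then $\vr(\sum_j\la_j\G F_j)\ls\vr_\Om(\G_\Om f)$. In particular $\sum_j\la_j\G F_j$ is finite at some point, so $F:=\sum_j\la_jF_j$ converges in $\mathcal S'(\rn)$. It extends $f$, and $\G F\le\sum_j\la_j\G F_j$. This proves the first assertion.

For the converse, let $x_0\in\Oc$ and $|B(x_0,R)\cap\Oc|<\Lambda^{-2}R^n$ with $\Lambda$ large. We must bound $\Lambda$. Put $r:=\Lambda^{-1/n}R$ and take $\la$ from Lemma \ref{ind}(ii). Apply the hypothesis and \eqref{at} to $\la\chi_{B(x_0,r)\cap\Om}$. We obtain $F$, equal to $\chi_{B(x_0,r)}$ on $\Om$, with
$$\vr(\G F)<\infty,\qquad\int_{\rn}\min\{\G F,\Lambda\}\,dx\ls r^n.$$
Choose $\tau<r/2$ so small that $|B(x_0,R)\cap\{\delta\le\tau\}|<r^n/\Lambda$. Let $g:=F*\varphi_\tau$, where $\varphi_\tau\ge0$ is a standard mollifier supported in $B(0,\tau)$. Then $\G g\ls\G F$ and $|g(x)|\ls\inf_{B(x,\tau)}\G F$, so $g\in L^1\cap L^\infty$. On $\{\delta>\tau\}$ we have $g\ge0$, and $g=1$ on the part of this set in $B(x_0,r/2)$.

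With Lemma \ref{cz}, let $g_0:=\sum_{2^k\le\Lambda}\sum_ib_{k,i}$. Then $\|g_0\|_{H^1(\rn)}\ls\sum_{2^k\le\Lambda}2^k|O_k|\ls r^n$, and $g_0=g$ almost everywhere off $\{\G g>\Lambda\}$. The set
$$E:=B(x_0,R)\cap(\{\G g>\Lambda\}\cup\{\delta\le\tau\})$$
satisfies $0<|E|\ls r^n/\Lambda$. Define
$$\beta(x):=\min\Big\{\log\Lambda,\ \log^+\frac R{|x-x_0|},\ \log^+\frac1{M\chi_E(x)}\Big\}.$$
By the Coifman--Rochberg theorem \cite{cr}, $\|\log M\chi_E\|_{\rm BMO}\ls1$, so $\|\beta\|_{\rm BMO}\ls1$. The function $\beta$ vanishes off $B(x_0,R)$ and almost everywhere on $E$, so $g_0\beta\ge0$. Outside the set $\{M\chi_E>\Lambda^{-1/2}\}$, whose measure is $\ls\Lambda^{-1/2}r^n$, we have $g_0\beta\ge\frac1n\log\Lambda$ almost everywhere on $B(x_0,r/2)$. By $H^1$--BMO duality, $r^n\log\Lambda\ls\int g_0\beta\ls r^n$. Hence $\Lambda$ is bounded.
\end{proof}

We now turn to the operator. On the left of the next inequality the integral is over all of $\rn$.

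\begin{proposition}\label{p3}
For all $\Om$, $L$ and $\Phi$, $\vr(\N f)\ls\vr_\Om(Tf)$.
\end{proposition}

To prove it we need a local estimate. Let $D^0_t:=e^{-t^2L}$, $D_t^1:=t^2Le^{-t^2L}$ and $D^2_t:=t\nabla e^{-t^2L}$. For a dyadic cube $P\subset\rn$ of side length $\ell$, set
$$b_j(P):=\Big\{\ell^{-n}\int_{4\ell}^{32\ell}\|D^j_tf\|^2_{L^2(2P)}\frac{dt}t\Big\}^{1/2},\qquad\theta_P:=\frac{|2P\cap\Om|}{|2P|}.$$
Since $2P\subset B(x,t)$ for $x\in2P$ and $t>4\ell$, we have
\begin{equation}\label{box}
b_0(P)\ls\inf_{2P}\N f,\quad\sum_Pb_1(P)^2\chi_{2P}\ls(S_hf)^2,\quad\sum_Pb_2(P)^2\chi_{2P}\ls(\widetilde S_hf)^2.
\end{equation}

\begin{lemma}\label{cac}
For every $N>0$,
\begin{align*}
\sup_{8\ell\le t\le16\ell}\|u_t\|_{L^2(P)}+\Big\{\int_{8\ell}^{16\ell}\|t\nabla u_t\|_{L^2(P)}^2\frac{dt}t\Big\}^{1/2}&\ls\ell^{n/2}\theta_P^N\,b_0(P),\\
\sup_{8\ell\le t\le16\ell}\|t^2Lu_t\|_{L^2(P)}&\ls\ell^{n/2}\theta_P^N\min\{b_1(P),b_2(P)\}.
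\end{align*}
\end{lemma}

\begin{proof}
Let $u(\tau):=e^{-\tau L}f$ and let $w$ be $u$ or $Lu$. Then $\partial_\tau w+Lw=0$ and $w(\tau)\in W^{1,2}_0(\Om)$. Take a smooth $0\le\eta\le1$, compactly supported in $W:=2P\times((4\ell)^2,(32\ell)^2)$, equal to $1$ on $P\times[(8\ell)^2,(16\ell)^2]$, with $|\nabla\eta|^2+|\partial_\tau\eta|\ls\ell^{-2}$. Put $J_k:=\iint_W\eta^{2k}|w|^2$. Testing the equation with $\eta^{2k}w$, for $k\ge1$, gives Caccioppoli's inequality
\begin{equation}\label{cc}
\sup_\tau\|\eta^kw\|_2^2+\iint_W\big(\eta^{2k}|\nabla w|^2+|\nabla(\eta^kw)|^2\big)\ls\ell^{-2}J_{k-1}.
\end{equation}
At each time, $\eta^kw$ vanishes off $2P\cap\Om$. The Faber--Krahn inequality $\|g\|_2\ls|\{g\ne0\}|^{1/n}\|\nabla g\|_2$ and \eqref{cc} therefore give $J_k\ls\theta_P^{2/n}J_{k-1}$. So, for large $k$, the left side of \eqref{cc} is $\ls\theta_P^{2N}\ell^{-2}J_2$. As $J_2\le J_0$, the bounds with $b_0$ and $b_1$ follow on setting $\tau=t^2$.

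For $w=Lu$, \eqref{cc} with $k=3$ also gives
$$J_2=\iint_WA\nabla u\cdot\nabla(\eta^4\bar w)\ls\|\nabla u\|_{L^2(W)}\big(\|\nabla(\eta^3w)\|_{L^2(W)}+\ell^{-1}J_2^{1/2}\big)\ls\ell^{-1}\|\nabla u\|_{L^2(W)}J_2^{1/2}.$$
Thus $J_2\ls\ell^{-2}\|\nabla u\|_{L^2(W)}^2$, which yields the bound with $b_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Fix $q\in(0,i(\Phi))$. For $x\in\rn$ and $t\in[8\ell,16\ell]$, the ball $B(x,t)$ meets boundedly many dyadic cubes $P$ of side length $\ell$. For each of them, $\theta_P\ls M(\chi_{2P\cap\Om})(x)$. Lemma \ref{cac} with $N:=1/q$ and \eqref{box} give, on $\rn$,
$$\N f\ls\big[M(\chi_\Om(\N f)^q)\big]^{1/q},\qquad S_hf\ls\Big\{\sum_P\big[M(b_j(P)^q\chi_{2P\cap\Om})\big]^{2/q}\Big\}^{1/2}\quad(j=1,2).$$
By \eqref{fs} and \eqref{box}, $\vr(\N f)\ls\vr_\Om(\N f)$ and $\vr(S_hf)\ls\min\{\vr_\Om(S_hf),\vr_\Om(\widetilde S_hf)\}$.

It remains to show that $\vr(\N f)\ls\vr(S_hf)$, which we do by the molecular argument of \cite{hm,jy}. Fix an integer $K>n/i(\Phi)$. The map $\pi F:=\int_0^\infty(t^2L)^Ke^{-t^2L}F(\cdot,t)\frac{dt}t$ is bounded from $\mathcal H$ to $L^2$, by the quadratic estimate for $L^*$. By \eqref{cal} and Lemma \ref{tent}, it suffices to prove that $\vr(\la\N g)\ls|B|\Phi(\la)$ when $g:=\pi F$, $F$ vanishes off $B\times(0,r)$, $B$ has radius $r$, and $\|F\|_{\mathcal H}\le r^{n/2}$.

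For $j\ge4$ let $g_j:=g\chi_{(2^{j-1}B)^\complement}$. By \eqref{gaf} and the Cauchy--Schwarz inequality,
$$\|g\|_2\ls r^{n/2},\qquad\|g_j\|_2\ls e^{-c4^j}r^{n/2},\qquad\|e^{-s^2L}g\|_2\ls(r/s)^{2K}r^{n/2}.$$
Let $x\in U_{j+1}(B)$. If $s\ge2^{j/2}r$, the third bound gives $s^{-n/2}\|e^{-s^2L}g\|_2\ls2^{-jK}$. If $s<2^{j/2}r$, then $\dist(B(x,s),2^{j-1}B)\ge2^{j-2}r$, so
$$s^{-n/2}\|e^{-s^2L}(g-g_j)\|_{L^2(B(x,s))}\ls(r/s)^{n/2}e^{-c4^jr^2/s^2}\ls2^{-jK}.$$
Thus $\N g\ls2^{-jK}+\N g_j$ on $U_{j+1}(B)$. By \eqref{kol}, Lemma \ref{jen} applies with $\sigma:=K-n$.
\end{proof}

The second case of the next proposition is used only in Section \ref{s5}.

\begin{proposition}\label{p4}
Suppose that $m=0$, or that $m=1$ and $A$ is locally Lipschitz with $|\nabla A|\ls1/\delta$. Then $\vr_\Om(\G_\Om f)\ls\vr(\N f)$.
\end{proposition}

\begin{proof}
Fix $q\in(n/(n+m+1),i(\Phi))$. Let $x\in\Om$, $r\le\delta(x)/2$ and $\phi\in\T(x,r)$. We use \eqref{id} with $t=r$. Its first term is $\ls\N f(x)$. For dyadic $\ell\le r/8$, Lemma \ref{cac} gives
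$$\int_{8\ell}^{16\ell}|\langle A\,s\nabla u_s,\nabla\phi\rangle|\,ds\ls\Big(\frac\ell r\Big)^{m+1}r^{-n}\sum_P|P|\,b_0(P),$$
where $P$ runs over the dyadic cubes of side length $\ell$ that meet $B(x,r)$. For $m=0$ this uses $|\nabla\phi|\ls r^{-n-1}$. For $m=1$ we first integrate by parts and use $|\dv(A^*\nabla\phi)|\ls r^{-n-2}$. Since $q\le1$, \eqref{box} shows that
$$\sum_P|P|\,b_0(P)\ls\Big\{\sum_P|P|^q\inf_P(\N f)^q\Big\}^{1/q}\le\ell^{n-n/q}\Big\{\int_{B(x,2r)}(\N f)^q\Big\}^{1/q}.$$
So the integral is $\ls(\ell/r)^{n+m+1-n/q}[M((\N f)^q)(x)]^{1/q}$. The exponent is positive, and we may sum over $\ell$. Hence $\G_\Om f\ls\N f+[M((\N f)^q)]^{1/q}$ on $\Om$, and \eqref{fs} completes the proof.
\end{proof}

\begin{proposition}\label{p5}
Suppose that \eqref{dec} holds for all $m$-atoms, with some $\mu>0$ such that $i(\Phi)>n/(n+\mu)$. Then $\vr(Tf)\ls\vr_\Om(\G_\Om f)$. Under the Gaussian upper bound, the same holds for $\N^*$.
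\end{proposition}

\begin{proof}
Let $a$ be an $m$-atom on $B:=B(x_0,r)$ and let $R:=|x-x_0|\ge4r$. Use the second bound of Lemma \ref{loc} when $t\le R/2$, and the first one otherwise. This gives, for $j=0,1,2$,
$$t^{-n/2}\|D^j_ta\|_{L^2(B(x,t))}\ls(r/t)^{n+\mu}e^{-cR^2/t^2}.$$
Therefore $Ta(x)\ls(r/R)^{n+\mu}$. Under the Gaussian bound,
$$|e^{-t^2L}a(y)|\ls t^{-n/2}\big\|e^{-c|y-\cdot|^2/t^2}e^{-t^2L/2}a\big\|_2.$$
Splitting this norm along $B(x_0,R/2)$ and using Lemma \ref{loc}, we get the same estimate for $\N^*a(x)$. By \eqref{kol} and Lemma \ref{jen}, $\vr(\la Ta)\ls|B|\Phi(\la)$, and likewise for $\N^*$. Now apply Proposition \ref{p1} and subadditivity.
\end{proof}

The following self-improvement is the key to all the necessity statements about $L$.

\begin{proposition}\label{p6}
Let $p:=i(\Phi)$, $\gamma:=n/p-n/2$, $x_0\in\rn$ and $r_0\in(0,\infty]$. Suppose that
$$\vr(\la\N a)\le C_0r^n\Phi(\la)$$
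for all $\la>0$ and all $0$-atoms $a$ on balls $B(x_0,r)$ with $r<r_0$. Then there are $\kappa,C>0$, independent of $x_0$ and $r_0$, such that every $0$-atom $a$ on any ball $B(x_0,r)$ satisfies
$$\|e^{-t^2L}a\|_2\le Cr^{n/2}(r/t)^{\gamma+\kappa}\qquad(0<t<r_0).$$
\end{proposition}

\begin{proof}
For a $0$-atom $a$ on $B(x_0,r)$, write $u_t:=e^{-t^2L}a$ and $E(a,t):=r^{-n/p}t^\gamma\|u_t\|_2$. In Steps 1--3 we assume that $r<r_0$.

\emph{Step 1: $E(a,t)\ls1$.} Lemma \ref{ind}(i) gives $\int_{\{\ep\le\N a\le1\}}(\N a)^p\le2C_0r^n$ for every $\ep$. The weak type $(2,2)$ bound gives $\int_{\{\N a>1\}}(\N a)^p\ls r^n$. Hence
\begin{equation}\label{lp}
\|\N a\|_p^p\ls r^n.
\end{equation}
Tile $\rn$ by cubes $P$ of side length $t/2$. Then
\begin{equation}\label{tile}
\|u_t\|_{L^2(P)}\le t^{n/2}\inf_P\N a,
\end{equation}
so $\|u_t\|_2\le\{\sum_P\|u_t\|^p_{L^2(P)}\}^{1/p}\ls t^{-\gamma}\|\N a\|_p$. Thus $E(a,t)\ls1$ for all $t>0$. By Lemma \ref{loc},
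\begin{equation}\label{tail}
\|u_t\|_{L^2(B(x_0,R)^\complement)}+\|t\nabla u_t\|_{L^2(B(x_0,R)^\complement)}\ls r^{n/p}t^{-\gamma}e^{-cR^2/t^2}\qquad(R\ge2r).
\end{equation}

\emph{Step 2: for each $\ep\in(0,1)$ there is $K:=K(\ep)$, independent of $a$, such that $E(a,2^kr)\le\ep$ for some $k\in\{1,\dots,K\}$.} Suppose that $k\ge1$, $t:=2^kr$ and $E(a,t)>\ep$. By \eqref{tail}, the norm of $u_t$ in $L^2(B(x_0,C_\ep t))$ is at least $\frac\ep2r^{n/p}t^{-\gamma}$. So some cube $P$ of the tiling has $\|u_t\|_{L^2(P)}\ge c_\ep r^{n/p}t^{-\gamma}$. By \eqref{tile}, $\N a\ge\la_k:=c_\ep2^{-kn/p}$ on $P$, and so
$$\la_k^p\,|\{\N a\ge\la_k\}|\ge2^{-n}c_\ep^pr^n.$$
On the other hand, $\sum_k\la_k^p\chi_{\{\N a\ge\la_k\}}\le2(\N a)^p$. By \eqref{lp}, the number of such $k$ is bounded in terms of $\ep$.

\emph{Step 3: at such a time, $u_t$ is a small combination of atoms.} Fix $t:=2^kr$ from Step 2. For $j\ge0$ put $r_j:=2^{j+1}t$, $B_j:=B(x_0,r_j)$ and $e_j:=|B_j|^{-1}\chi_{B_j}$. Take $\zeta_j\in C_c^\infty(B_j)$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $\frac12B_j$ and $|\nabla\zeta_j|\ls1/r_j$. Let $\sigma_j:=\int\zeta_ju_t$ if $r_j<\delta(x_0)$, and $\sigma_j:=0$ otherwise. With all terms of index $-1$ equal to zero,
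$$u_t=\sum_{j\ge0}f_j\ \text{ in }L^2,\qquad f_j:=(\zeta_j-\zeta_{j-1})u_t-\sigma_je_j+\sigma_{j-1}e_{j-1}.$$
Each $f_j$ vanishes off $B_j$, and either $\int f_j=0$ or $\delta(x_0)\le r_j$.

If $r_j<\delta(x_0)$, then $a$ is cancellative, $\int a\zeta_j=0$ and $\zeta_j\in C_c^\infty(\Om)$. So \eqref{id} and \eqref{tail} give
$$|\sigma_j|\ls\frac{|B_j|^{1/2}}t\int_0^tr^{n/p}s^{-\gamma}e^{-c4^jt^2/s^2}\,ds\ls|B_j|^{1/2}r^{n/p}t^{-\gamma}e^{-c4^j}.$$
We also have $|\sigma_j|\le|B_j|^{1/2}\|u_t\|_2\le|B_j|^{1/2}r^{n/p}t^{-\gamma}\ep$. Together with \eqref{tail}, this shows that $\|f_j\|_2\ls\ep_jr^{n/p}t^{-\gamma}$, where $\ep_j:=\min\{\ep,e^{-c4^j}\}$. Hence $f_j=c_ja_j$, with $0$-atoms $a_j$ on $B_j$ and $0\le c_j\ls\ep_j(r/t)^{n/p}$.

For $\tau\ge2t$, let $s:=(\tau^2-t^2)^{1/2}\in[\tau/2,\tau]$. Then $u_\tau=\sum_jc_je^{-s^2L}a_j$, so
\begin{equation}\label{it}
E(a,\tau)\le C_1\sum_{j\ge0}2^{jn/p}\ep_jE(a_j,s),
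\end{equation}
with $C_1$ independent of $\ep$.

\emph{Step 4: iteration.} Choose $\ep$ so that $2C_1\sum_j2^{j(n/p+1)}\ep_j\le1/2$. Let $K:=K(\ep)$ and $\kappa:=1/(K+2)$. For $\Lambda>1$ set
$$Y:=\sup\,\min\{\tau/r,\Lambda\}^\kappa E(a,\tau),$$
where the supremum is over all $\tau<r_0$, $r>0$ and $0$-atoms $a$ on $B(x_0,r)$. Here $E(a,\tau)\ls1$, by Step 1 if $r<r_0$ and by contractivity otherwise. So $Y<\infty$, and the terms with $\tau<2^{K+1}r$ are $\ls1$ uniformly in $\Lambda$.

If $\tau\ge2^{K+1}r$, then $r<r_0$ and \eqref{it} applies. Since $2r_j/r\le2^{j+K+2}$, we have
$$\min\{\tau/r,\Lambda\}^\kappa\le2^{j+1}\min\{s/r_j,\Lambda\}^\kappa.$$
These terms are therefore at most $Y/2$. Hence $Y\ls1$, and we let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Here $m=0$. The first inequality in (i) follows from Propositions \ref{p3} and \ref{p4}. If \eqref{main} holds, there is $\mu$ with $(H_\mu)$ and $i(\Phi)>n/(n+\mu)$. The reverse inequality then follows from \eqref{dual} and Proposition \ref{p5}.

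Conversely, assume the reverse inequality. By Proposition \ref{p3} and \eqref{at}, the hypothesis of Proposition \ref{p6} holds with $r_0=\infty$, uniformly in $x_0$. Let $\alpha:=n(1/i(\Phi)-1)<1$, so that $\gamma=\alpha+n/2$. Then \eqref{dec} holds for all $0$-atoms with $\mu:=\min\{1,\alpha+\kappa\}$. By \eqref{dual}, $\mu_L>\alpha$, which is \eqref{main}. The statements on $\N^*$ follow from $\N\ls\N^*$ and Proposition \ref{p5}.

In (ii), the first inequality holds because $\G_\Om(F|_\Om)\le\G F$ on $\Om$. The rest is Proposition \ref{p2}.
\end{proof}

\section{Proof of Corollary \ref{c1.1}}\label{s4}

\begin{proof}[Proof of Corollary \ref{c1.1}]
The first assertion and the equivalence of (a), (b) and (c) are cases of Theorem \ref{t1.1}.

Assume $(H_\mu)$, and let $y\in\Oc$. Suppose that the capacity of $\overline{B(y,R)}\cap\Oc$ in $B(y,2R)$ is less than $\ep R^{n-2}$. Then there is a Lipschitz function $0\le w\le1$, supported in $B(y,2R)$ and equal to $1$ near this compact set, with
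$$R^{-1}\|w\|_2+\|\nabla w\|_2\ls\ep^{1/2}R^{n/2-1}.$$
Take $\zeta\in C_c^\infty(B(y,R))$ with $0\le\zeta\le1$, $\zeta=1$ on $B(y,R/2)$ and $|\nabla\zeta|\ls1/R$. Then $\phi:=\zeta(1-w)\in W^{1,2}_0(\Om)$. For $\Lambda\ge2$, let $t:=R/\Lambda$ and $r:=R/\Lambda^2$, and apply \eqref{id} to $f:=\chi_{B(y,r)}$, a multiple of a boundary atom.

The left side is at least $(2r)^n-C\ep^{1/2}\Lambda^nr^n$. By \eqref{dual} and Lemma \ref{loc}, summed over the annuli $U_j(B(y,t))$, we have $\|u_t\|_1\ls\Lambda^{-\mu}r^n$. By the same lemma, the part of the integral containing $\nabla\zeta$ is
$$\ls R^{n/2-1}\int_0^Rr^{n+\mu}s^{-\mu-n/2}e^{-cR^2/s^2}\,ds\ls\Lambda^{-2\mu}r^n.$$
The part containing $\nabla w$ is $\ls t\,r^{n/2}\|\nabla w\|_2\ls\ep^{1/2}\Lambda^nr^n$. Thus $1\ls\Lambda^{-\mu}+\ep^{1/2}\Lambda^n$. Fixing $\Lambda$ large gives $\ep\ge c>0$, so $\Oc$ is uniformly fat.

For the converse we use classical regularity theory; compare \cite{bce}. Let $A$ be real and $\Oc$ uniformly fat. The Gaussian upper bound holds on every open set \cite[Chapter 6]{ou}. Hence, for real $g$ with $\|g\|_2=t^{n/2}$, the function $v:=e^{-t^2L^*}g$ satisfies
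\begin{equation}\label{bd}
|v|+t^2|L^*v|\ls1.
\end{equation}
Let $y\in\Oc$ and $R\le t$. Let $v_1\in W_0^{1,2}(\Om\cap B(y,R))$ solve $-\dv(A^*\nabla v_1)=L^*v$. By the maximum estimate \cite[Theorem 8.16]{gt}, $|v_1|\ls(R/t)^2$. Maz'ya's boundary estimate \cite[Chapter 6]{hkm} says that, under uniform fatness, the supremum of the modulus of a solution with zero boundary values decays like a fixed power of the radius. Applied to $v-v_1$, it gives a fixed $\theta\in(0,1)$ with
$$\sup_{B(y,\theta R)}|v|\le\frac12\sup_{B(y,R)}|v|+C(R/t)^2.$$
Iterating, we get $|v|\ls(\delta/t)^\mu$ for some $\mu>0$. Combine this with the interior H\"older estimate \cite[Theorem 8.24]{gt} on the balls $B(x,\min\{\delta(x),t\}/2)$. After decreasing $\mu$ if necessary, we obtain $(H_\mu)$.
\end{proof}

\begin{remark}\label{r4.1}
We explain how \cite[Theorem 1.1]{yy} follows. There $t$ is restricted to $(0,d_\Om)$, where $d_\Om:=2\diam\Om$. This is harmless for \emph{every} bounded $\Om$ and every $L$. Indeed, let $x\in\Om$ and $s\in(d_\Om/2,3d_\Om/4)$. Then $\Om\subset B(x,s)$, and Poincar\'e's inequality and ellipticity give $\|u_s\|_2\ls\|s\nabla u_s\|_2\ls\|s^2Lu_s\|_2$. So the truncated version of $Tf(x)$ dominates $d_\Om^{-n/2}\|u_{3d_\Om/4}\|_2$. Since $\|D_tf\|_2\ls\|u_{3d_\Om/4}\|_2$ for $t\ge d_\Om$, it dominates the full $Tf(x)$. It also dominates $d_\Om^{-n}\|e^{-d_\Om^2L}f\|_1$. The extra term in \cite[(1.5)]{yy} is thus redundant in every dimension $n\ge2$, without kernel bounds.

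The domains of \cite{yy} have thick complement and satisfy $|B(x,t/2)\cap\Om|\sim t^n$ for $x\in\Om$ and $t<d_\Om$; see \cite[p.\,183]{ar} and \cite[Lemmas 3.3 and 3.9]{yy}. So the normalizations of the area functions agree. A geometric mean of the Gaussian and $\mu$-H\"older bounds assumed there shows that, for $\mu'<\mu$, the function $v$ of Definition \ref{d1.3} satisfies the $\mu'$-H\"older estimate on $\overline\Om$. It has zero trace, so it vanishes on $\partial\Om$. When $\Om$ is bounded, this estimate and the Gaussian bound extend to large times by the exponential decay of the semigroup. Hence $\mu_L\ge\mu$. Finally, $i(\Phi)$ is at least the strict lower type index used in \cite{yy}.
\end{remark}

\section{Proofs of Theorem \ref{t1.2} and Corollary \ref{c1.2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1.2}{\rm(i)}]
Assume that $\vr_\Om(Tf)\ls\vr_r(f)$ and $p:=i(\Phi)\le n/(d+2)$. We show that solutions then have no flux through $\Sigma$, which is impossible.

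Every $0$-atom centered at $y\in\Sigma$ is a boundary atom. By Lemma \ref{ext} and Proposition \ref{p3}, Proposition \ref{p6} applies with $x_0:=y$, uniformly in $y$. Fix $t\in(0,r_0)$ and $g\in L^2(\Om)$, and let $v:=e^{-t^2L^*}g$. Both $v$ and $L^*v$ lie in the range of $e^{-t^2L^*/2}$. So duality gives, with constants depending on $t$ and $g$,
$$\|v\|_{L^2(B(y,r))}+\|L^*v\|_{L^2(B(y,r))}\ls r^{n/p-n/2+\kappa}\qquad(y\in\Sigma,\ r>0).$$
By Caccioppoli's inequality, $\int_{B(y,r)}|\nabla v|\ls r^{n/p+\kappa-1}$ for $r\le1$.

Take $\phi\in C_c^\infty(B(z,r_0/2))$ with $\phi=1$ near $z$. Let $\zeta_r:=\min\{1,(\delta/r-1)_+\}$, so that $\phi\zeta_r\in W^{1,2}_0(\Om)$. For small $r$, the set where $\phi\nabla\zeta_r\ne0$ is covered by $O(r^{-d})$ balls of radius $3r$ centered on $\Sigma$. Hence
$$\int_\Om|\phi|\,|\nabla\zeta_r|\,|\nabla v|\ls r^{n/p+\kappa-d-2}\to0\qquad(r\to0).$$
Testing $L^*v$ against $\phi\zeta_r$ and letting $r\to0$, we obtain
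\begin{equation}\label{flux}
\int_\Om A\nabla\phi\cdot\overline{\nabla v}=\int_\Om\phi\,\overline{L^*v}.
\end{equation}
By the Lax--Milgram theorem there is $w\in W^{1,2}_0(\Om)$ such that
$$\int_\Om\big[(w-\phi)\bar\psi+A\nabla(w-\phi)\cdot\overline{\nabla\psi}\big]=0\qquad(\psi\in W^{1,2}_0(\Om)).$$
Taking $\psi:=v$ and using \eqref{flux}, we see that $w-\phi$ is orthogonal to $(1+L^*)v$ in $L^2(\Om)$. As $g$ and $t$ vary, these functions are dense. So $w=\phi$ on $\Om$. Thus $\phi\chi_\Om\in W^{1,2}(\rn)$, with gradient $\chi_\Om\nabla\phi$, and $\chi_\Om$ is almost everywhere constant near $z$. But both $\Om$ and $\Oc$ have positive measure in every neighborhood of $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.2}]
If $i(\Phi)>n/(n+1)$, apply Theorem \ref{t1.1}. Otherwise \eqref{main} fails, since $\mu_L\le1$, and the equivalence fails by Theorem \ref{t1.2}(i) with $d=n-1$.
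\end{proof}

For Theorem \ref{t1.2}(ii) we transport the Laplacian to a snowflake by a quasiconformal map. This is a known device; see the discussion in David and Mayboroda \cite{dm}.

\begin{lemma}\label{snow}
Let $s\in(1,2)$. There is a domain $\Om\subset\rn$ with thick complement and a boundary piece of dimension at most $n-2+s$, together with a smooth, real, symmetric, bounded, elliptic matrix $A$ and a smooth function $G$ on $\Om$, such that
$$|\nabla A|\ls1/\delta,\qquad\dv(A\nabla G)=0,\qquad G\sim\delta^s,\qquad|\nabla G|\sim G/\delta.$$
\end{lemma}

\begin{proof}
It suffices to treat $n=2$, and then take $\Om\times\mathbb R^{n-2}$ and $A\oplus I$. The von Koch construction gives $\omega:\mathbb R\to\mathbb R^2$ with $|\omega(x)-\omega(x')|\sim|x-x'|^{1/s}$; see \cite{as}. This embedding is quasisymmetric, so it extends to a quasiconformal map of the plane by Tukia's theorem \cite{tu}. Reversing the parameter if necessary, we assume that the extension preserves orientation. Let $\Om$ be the image of the upper half-plane $\mathbb H$. Quasiconformal maps of the plane are quasisymmetric, so $\Oc$ is thick. Bounded parts of $\partial\Om$ are covered by $O(r^{-s})$ balls of radius $r$.

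Let $\psi:\mathbb H\to\Om$ be conformal and fix $\infty$. Let $E=(E_1,E_2):\mathbb H\to\mathbb H$ be the Douady--Earle extension \cite{de} of the quasisymmetric map $\psi^{-1}\circ\omega$. This extension is a smooth diffeomorphism, is conformally natural, and depends continuously on the boundary map in $C^\infty_{\rm loc}$. Normalized quasisymmetric maps with a given constant form a compact family. Hence, at $(x,y)\in\mathbb H$, both singular values of $DE$ are $\sim E_2/y$, and $|D^2E|\ls E_2/y^2$.

Put $\Psi:=\psi\circ E$. By Koebe's distortion theorem, the singular values of $D\Psi$ are $\sim(\delta\circ\Psi)/y$, and $|D^2\Psi|\ls(\delta\circ\Psi)/y^2$. Glued with Tukia's map on the lower half-plane, $\Psi$ is quasiconformal on the plane. Therefore
$$\delta(\Psi(x,y))\sim|\omega(x+y)-\omega(x)|\sim y^{1/s}.$$
Define $A\circ\Psi:=D\Psi\,(D\Psi)^{\mathsf T}/\det D\Psi$ and $G(\Psi(x,y)):=y$. The equation for $G$ is the change of variables in $\Delta y=0$. The bounds follow from the chain rule.
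\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}{\rm(ii)}]
For $d=n-1$, take the Laplacian on a half-space. By odd reflection $\mu_L=1$, and Theorem \ref{t1.1} applies.

For $d>n-1$, let $s:=d+2-n$ and take $\Om$, $A$ and $G$ from Lemma \ref{snow}. Fix $\mu\in(1,s)$ and $t>0$. Let $v:=e^{-t^2L}g$ with $g$ real and $\|g\|_2=t^{n/2}$. Then \eqref{bd} holds. By Corollary \ref{c1.1}, $v$ is uniformly continuous on $\rn$ and vanishes on $\Oc$. Since $v\in L^2$, it tends to zero at infinity.

With $\theta:=\mu/s\in(0,1)$, we have $G^\theta\sim\delta^\mu$ and
$$-\dv(A\nabla G^\theta)=\theta(1-\theta)G^{\theta-2}A\nabla G\cdot\nabla G\sim\delta^{\mu-2}.$$
So, for $C_2$ large, $b:=C_2t^{-\mu}G^\theta$ satisfies $b\ge|v|$ on $\{\delta\ge t\}$ and $-\dv(A\nabla b)\ge|Lv|$ on $\{0<\delta<t\}$. For $\ep>0$, the function $(\pm v-b-\ep)_+$ has compact support in $\{0<\delta<t\}$. Using it as a test function for the subsolution $\pm v-b$ shows that it vanishes. Hence
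\begin{equation}\label{bar}
|v|\ls(\delta/t)^\mu.
\end{equation}

Let $x_0\in\Om$ and $R:=\min\{\delta(x_0),t\}/2$. On $B(x_0,R)$ we have $|\nabla A|\ls1/R$. The interior $C^{1,\mu-1}$ estimate \cite[Section 8.11]{gt}, with \eqref{bd} and \eqref{bar}, gives
\begin{equation}\label{sch}
R\|\nabla v\|_{L^\infty(B(x_0,R/2))}+R^\mu[\nabla v]_{C^{\mu-1}(B(x_0,R/2))}\ls\sup_{B(x_0,R)}|v|+R^2t^{-2}\ls(R/t)^\mu.
\end{equation}
In particular $|\nabla v|\ls1/t$, so $\mu_L=1$. Theorem \ref{t1.1} therefore settles the case $i(\Phi)>n/(n+1)$.

Now let $n/(n+s)<i(\Phi)\le n/(n+1)$. Then $m=1$, and we choose $\mu\in(1,s)$ with $i(\Phi)>n/(n+\mu)$. Let $a$ be a $1$-atom on $B(x_0,r)$ with $r\le t/4$. If $\delta(x_0)\le4r$, then \eqref{bar} gives $|\langle a,v\rangle|\ls r^n(r/t)^\mu$. Otherwise $a$ is cancellative and $r\le R/2$. We then subtract the affine Taylor polynomial of $v$ at $x_0$, and \eqref{sch} gives the same bound. Since $L=L^*$, this proves \eqref{dec} for all $1$-atoms.

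Propositions \ref{p3}, \ref{p4} and \ref{p5} now give $\vr_\Om(Tf)\sim\vr_\Om(\G_\Om f)$. Proposition \ref{p2} gives $\vr_\Om(\G_\Om f)\sim\vr_r(f)$. As $n+s=d+2$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{as} P. Assouad, Plongements lipschitziens dans $\mathbb R^n$, Bull. Soc. Math. France 111 (1983), 429--448.
\bibitem{au} P. Auscher, On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\mathbb R^n$ and related estimates, Mem. Amer. Math. Soc. 186 (2007), no. 871.
\bibitem{ae} P. Auscher and M. Egert, Boundary Value Problems and Hardy Spaces for Elliptic Systems with Block Structure, Birkh\"auser, 2023; arXiv:2012.02448.
\bibitem{ar} P. Auscher and E. Russ, Hardy spaces and divergence operators on strongly Lipschitz domains of $\mathbb R^n$, J. Funct. Anal. 201 (2003), 148--184.
\bibitem{bb} S. Bechtel and T. B\"ohnlein, Hardy spaces adapted to elliptic operators on open sets, arXiv:2311.13316.
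\bibitem{bce} T. B\"ohnlein, S. Ciani and M. Egert, Gaussian estimates vs. elliptic regularity on open sets, arXiv:2307.03648.
\bibitem{bdl} T. A. Bui, X. T. Duong and F. K. Ly, Maximal function characterizations for Hardy spaces on spaces of homogeneous type with finite measure and applications, arXiv:1804.01347.
\bibitem{cks} D.-C. Chang, S. G. Krantz and E. M. Stein, $H^p$ theory on a smooth domain in $\mathbb R^N$ and elliptic boundary value problems, J. Funct. Anal. 114 (1993), 286--347.
\bibitem{cms} R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.
\bibitem{cr} R. R. Coifman and R. Rochberg, Another characterization of BMO, Proc. Amer. Math. Soc. 79 (1980), 249--254.
\bibitem{dm} G. David and S. Mayboroda, Good elliptic operators on Cantor sets, arXiv:2007.01745.
\bibitem{de} A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the circle, Acta Math. 157 (1986), 23--48.
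\bibitem{fs71} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971), 107--115.
\bibitem{fs72} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.
\bibitem{gt} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{hkm} J. Heinonen, T. Kilpel\"ainen and O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Oxford Univ. Press, 1993.
\bibitem{hm} S. Hofmann and S. Mayboroda, Hardy and BMO spaces associated to divergence form elliptic operators, Math. Ann. 344 (2009), 37--116.
\bibitem{ja} S. Janson, Generalizations of Lipschitz spaces and an application to Hardy spaces and bounded mean oscillation, Duke Math. J. 47 (1980), 959--982.
\bibitem{jy} R. Jiang and D. Yang, New Orlicz--Hardy spaces associated with divergence form elliptic operators, J. Funct. Anal. 258 (2010), 1167--1224.
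\bibitem{ky} L. D. Ky, New Hardy spaces of Musielak--Orlicz type and boundedness of sublinear operators, Integral Equations Operator Theory 78 (2014), 115--150.
\bibitem{mc} A. McIntosh, Operators which have an $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.
\bibitem{mi} A. Miyachi, $H^p$ spaces over open subsets of $\mathbb R^n$, Studia Math. 95 (1990), 205--228.
\bibitem{ou} E. M. Ouhabaz, Analysis of Heat Equations on Domains, Princeton Univ. Press, 2005.
\bibitem{pa} A. Pazy, Semigroups of Linear Operators and Applications to Partial Differential Equations, Springer, 1983.
\bibitem{sh} S. Shaabani, Extension domains for Hardy spaces, arXiv:2208.06684.
\bibitem{st} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton Univ. Press, 1993.
\bibitem{tu} P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 89--94.
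\bibitem{vi} B. E. Viviani, An atomic decomposition of the predual of $BMO(\rho)$, Rev. Mat. Iberoam. 3 (1987), 401--425.
\bibitem{yy} D. Yang and S. Yang, Real-variable characterizations of Orlicz--Hardy spaces on strongly Lipschitz domains of $\mathbb R^n$, Rev. Mat. Iberoam. 29 (2013), 237--292; arXiv:1107.3267.
\bibitem{yy18} S. Yang and D. Yang, Atomic and maximal function characterizations of Musielak--Orlicz--Hardy spaces associated to non-negative self-adjoint operators on spaces of homogeneous type, arXiv:1808.10168.
\bibitem{yy22} S. Yang and D. Yang, Heat kernels and Hardy spaces on non-tangentially accessible domains with applications to global regularity of inhomogeneous Dirichlet problems, arXiv:2201.03730.
\end{thebibliography}

\end{document}
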